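\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}
\numberwithin{equation}{section}

\title[Exotic affine spaces of log general type]{Exotic affine three-spaces of log general type and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R10, 14J30, 32Q45}

\begin{document}

\begin{abstract}
We construct smooth contractible affine threefolds of log general type. In every dimension $n\ge 3$ the construction gives families of exotic affine spaces of log general type with any number of moduli, which answers a question asked by Zaidenberg in 1995. In dimension three, all entire curves can in addition be confined to a surface.
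\end{abstract}

\maketitle

\section{Introduction.}

A smooth complex affine variety is called an {\it exotic $\C^n$} if it is diffeomorphic to $\R^{2n}$ but not isomorphic to $\C^n$. For $n\ge 3$ every smooth contractible affine $n$-fold is diffeomorphic to $\R^{2n}$, by a theorem of Ramanujam and Dimca (see \cite[1.3]{za}). The exotic spaces farthest from $\C^n$ are those of log general type. In which dimensions do they exist, and can they vary in families?

Ramanujam's contractible surface \cite{ra} is of log general type, and so are its powers. According to Zaidenberg's survey \cite[1.5]{za}, products of contractible surfaces were the only known exotic spaces of log general type. They all have even dimension, and we have not found a later example in dimension three. The contractible threefolds with a $\C^*$-action studied by Dimca, tom Dieck, Kaliman, Koras and Russell have logarithmic Kodaira dimension at most two (see \cite[\S\S 3--5]{za}). Families of exotic spaces were obtained by Flenner and Zaidenberg \cite{fz} and by Kaliman \cite{ka}. For acyclic surfaces of log general type, however, rigidity was conjectured in \cite{fz}, and Zaidenberg asked whether an exotic $\C^n$ of log general type can be deformable \cite[1.9]{za}. We settle both questions. The first result uses the log canonical volume $\vol$, which is positive exactly for varieties of log general type.

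\begin{theo}
Let $Y$ be a smooth contractible affine variety of log general type, of dimension $n-1\ge 2$. Let $\Sigma\subset\C$ be a set of $r\ge2$ points and let $0<\varepsilon<1$. Then there is a smooth affine $n$-fold $X$ with a smooth morphism $t:X\to\C$ such that

(i) $t^{-1}(\C\setminus\Sigma)\cong Y\times(\C\setminus\Sigma)$ over $\C\setminus\Sigma$, and $t^{-1}(c)\cong\C^{n-1}$ for $c\in\Sigma$;

(ii) $X$ is contractible;

(iii) $\vol(X)\ge(1-\varepsilon)\,n(r-1)\vol(Y)$. In particular $X$ is of log general type.
\end{theo}

Induction on the dimension gives:

\begin{co}
For every $n\ge3$, and in particular for $n=3$, there are exotic $\C^n$'s of log general type. Their log canonical volumes are unbounded.
\end{co}

The position of the points of $\Sigma$ provides moduli:

\begin{theo}\label{intromod}
For all $n\ge3$ and $m\ge1$ there are a non-empty Zariski open set $T\subset\C^m$ and a smooth affine morphism $\mathcal X\to T$ such that

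(i) every fibre is an exotic $\C^n$ of log general type;

(ii) no two distinct fibres are biholomorphic.
\end{theo}

In dimension three we can also control the entire curves:

\begin{theo}
For $n=3$ the family in Theorem \ref{intromod} can be chosen so that, in each fibre $X$, the images of all non-constant holomorphic maps $\C\to X$ lie in one (reducible) algebraic surface.
\end{theo}

\begin{re}
{\rm The closest earlier construction is Kaliman's (\cite{ka}, see also \cite[\S2]{za}), which extends Fujita's half-point attachment \cite{fu}. Kaliman replaces fibres $Y\times\{c\}$ of $Y\times\C$ by affine spaces, by blowing up a point on each of them, and he obtains moduli in this way. Our new step is to let the centre of the modification escape to infinity in $Y$ like $(t-c)^{-k}$. For large $k$, almost all logarithmic pluricanonical forms of $Y\times(\C\setminus\Sigma)$ then extend across the new fibres. The resulting varieties contain copies of $\C^{n-1}$, so they are not Kobayashi hyperbolic.}
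\end{re}

\section{Affine spaces at infinity}

All varieties are irreducible and defined over $\C$. We begin with logarithmic forms, for which we refer to \cite[Chapter 11]{ii}.

\begin{defi}
{\rm Let $V$ be a smooth quasi-projective variety of dimension $n$, and let $\overline V$ be a smooth projective completion whose boundary $D$ is a simple normal crossing divisor. Put
$$L_m(V)=H^0\big(\overline V,m(K_{\overline V}+D)\big),\qquad
\vol(V)=\limsup_{m\to\infty}\frac{\dim L_m(V)}{m^n/n!}.$$
The variety $V$ is of {\it log general type} if $\vol(V)>0$.}
\end{defi}

As a space of $m$-canonical forms on $V$, the space $L_m(V)$ does not depend on the completion. A dominant morphism $V'\to V$ of smooth varieties of the same dimension induces an injection $L_m(V)\to L_m(V')$. We also have $L_m(V\times V')=L_m(V)\otimes L_m(V')$, and $L_m(\C^d)=0$ for $m,d\ge1$. The next lemma will be used to extend forms.

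\begin{lem}\label{forms}
Let $V$ be a dense open subset of a smooth quasi-projective variety $Z$, and let $\omega\in L_m(V)$.

(i) If $\omega$ is regular on $Z$, then $\omega\in L_m(Z)$.

(ii) Suppose that $m=jk$ and that $f^j\omega\in L_m(V)$, where $f\in\C[V]$ has a pole of order at least $k$ along every prime divisor of $Z$ contained in $Z\setminus V$. Then $\omega\in L_m(Z)$.
\end{lem}

\begin{proof}
Let $\overline Z$ be a normal crossing completion of $Z$. It is dominated by a normal crossing completion of $V$, so $\ord_F\omega\ge-m$ for every prime divisor $F$ of $\overline Z$. This gives (i). In case (ii) the same bound holds for $f^j\omega$. For a prime divisor $F\subset Z\setminus V$ we get
$$\ord_F\omega=\ord_F(f^j\omega)-j\ord_Ff\ge-m+jk=0,$$
and (i) applies.
\end{proof}

Let $Y$ be a smooth affine variety of dimension $d\ge1$. Choose a Noether normalization
$$\pi=(x_1,\dots,x_d):Y\to\C^d,$$
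and let $N$ be its degree. There is a non-zero polynomial $\delta$, say of degree $e$, such that $\pi$ is \'etale over $\{\delta\ne0\}$. After a general linear change of coordinates and a rescaling of $\delta$, the monomial $x_1^e$ occurs in $\delta$ with coefficient $1$. We now degenerate $Y$ to a disjoint union of affine spaces.

\begin{lem}\label{W}
Let $k\ge2$ be a multiple of $N!$. There is a smooth affine variety $W$ with a smooth morphism $s:W\to\C$ such that

(i) $s^{-1}(\C^*)=Y\times\C^*$ over $\C^*$, and $s^{-1}(0)$ is a disjoint union of $N$ copies $P_1,\dots,P_N$ of $\C^d$;

(ii) the function $s^kx_1$ is regular on $W$ and equals $1$ on $s^{-1}(0)$;

(iii) every non-constant $f\in\C[Y]$ has a pole along at least one $P_l$.
\end{lem}

\begin{proof}
The formulas
\begin{equation}\label{subst}
x_1=s^{-k}(1+sw_1),\qquad x_i=s^{1-k}w_i\quad(2\le i\le d)
\end{equation}
define new coordinates $(w,s)$ on $\C^d\times\C^*$. Let $W$ be the normalization of the affine space $\C^d\times\C$, with coordinates $(w,s)$, in the field $\C(Y)(s)$. Then $W$ is affine, and $\rho:W\to\C^d\times\C$ is finite of degree $N$. Since $Y\times\C^*$ is normal and finite over $\C^d\times\C^*$, it coincides with $s^{-1}(\C^*)$. Property (ii) follows from \eqref{subst}.

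We claim that $\rho$ is \'etale along $s^{-1}(0)$. The function $s^{ke}\delta(x)$ is a polynomial in $(w,s)$ which is congruent to $1$ modulo $s$. Let $\Omega\subset\C^d$ be any ball centred at $w=0$. For a small disc $\DD$ around $s=0$, this polynomial has no zero on $\Omega\times\DD$. Hence $\rho$ is an unramified covering over $\Omega\times\DD^*$.

The fundamental group of $\Omega\times\DD^*$ is generated by a small circle in $\{0\}\times\DD^*$. On this circle $x=(s^{-k},0,\dots,0)$, so $x$ runs $k$ times around a loop in $\{\delta\neq0\}$. The monodromy is therefore the $k$-th power of a permutation of $N$ letters, which is trivial. Thus the covering has $N$ disjoint sections over $\Omega\times\DD^*$.

As $\rho$ is finite, these sections extend over $\Omega\times\DD$ by the Riemann extension theorem. Their images are the irreducible components of the complex space $\rho^{-1}(\Omega\times\DD)$. This space is normal, so the components are disjoint. The claim follows.

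Consequently $W$ and $s$ are smooth, and $s^{-1}(0)\to\C^d$ is a finite \'etale covering of degree $N$. Since $\C^d$ is simply connected, we obtain (i).

Suppose that $f\in\C[Y]$ has no pole along any $P_l$. Then $f$ is regular on $W$, hence integral over $\C[w,s]$. Let $a\in\C[x]$ be a coefficient of the characteristic polynomial of $f$ for the extension $\C(Y)/\C(x)$. This is also the characteristic polynomial for $\C(Y)(s)/\C(w,s)$, so $a\in\C[w,s]$. Setting $w_1=0$, we find that
$$a(s^{-k},s^{1-k}w_2,\dots,s^{1-k}w_d)$$
is a polynomial. This substitution sends distinct monomials to distinct Laurent monomials, and each non-constant monomial acquires a negative power of $s$. Hence every coefficient $a$ is constant, and so is $f$.
\end{proof}

The first theorem follows by a change of base.

\begin{theo}\label{main}
Let $Y$ be a smooth contractible affine variety of log general type, of dimension $n-1\ge 2$. Let $\Sigma\subset\C$ be a set of $r\ge2$ points and let $0<\varepsilon<1$. Then there is a smooth affine $n$-fold $X$ with a smooth morphism $t:X\to\C$ such that

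(i) $t^{-1}(\C\setminus\Sigma)\cong Y\times(\C\setminus\Sigma)$ over $\C\setminus\Sigma$, and $t^{-1}(c)\cong\C^{n-1}$ for $c\in\Sigma$;

(ii) $X$ is contractible;

(iii) $\vol(X)\ge(1-\varepsilon)\,n(r-1)\vol(Y)$. In particular $X$ is of log general type.
\end{theo}

\begin{proof}
Put $d=n-1$ and choose $\pi$ as above. Let $(\overline Y,D)$ be a normal crossing completion of $Y$, and let $H$ be the polar divisor of $x_1$ on $\overline Y$. The volume is a continuous function on the N\'eron--Severi space \cite[Theorem 2.2.44]{la}. Hence every sufficiently large multiple $k\ge 2$ of $N!$ satisfies
\begin{equation}\label{vk}
v_k:=\vol\Big(K_{\overline Y}+D-\frac1kH\Big)\ge(1-\varepsilon)\vol(Y)>0.
\end{equation}
Fix such a $k$, and take $W$ from Lemma \ref{W}. These choices do not depend on $\Sigma$.

(i) Put $B=\C\setminus\Sigma$ and $g(t)=\prod_{c\in\Sigma}(t-c)$, and consider
$$W_g=\{(p,t)\in W\times\C: s(p)=g(t)\}.$$
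The projection $t:W_g\to\C$ is a base change of $s$, so it is smooth. Over $B$ it is the product $Y\times B$, which is therefore dense in $W_g$. The fibre over $c\in\Sigma$ is the disjoint union of the $P_l\times\{c\}$. Choose any map $\sigma:\Sigma\to\{1,\dots,N\}$ and define
$$X=X(\Sigma,\sigma)=W_g\setminus\bigcup_{c\in\Sigma}\ \bigcup_{l\ne\sigma(c)}P_l\times\{c\}.$$
This is the complement of a divisor in a smooth affine variety, so it is affine. Its fibre over $c\in\Sigma$ is $E_c=P_{\sigma(c)}\times\{c\}\cong\C^d$. By Lemma \ref{W}(ii),
\begin{equation}\label{pole}
g(t)^kx_1\ \text{ is regular on $X$ and equals $1$ on every $E_c$.}
\end{equation}

(ii) The group $\pi_1(X)$ is the quotient of $\pi_1(Y\times B)=\pi_1(B)$ by the normal subgroup generated by the meridians of the $E_c$. Since $t$ is a submersion, a meridian of $E_c$ projects to a simple loop around $c$. These loops normally generate $\pi_1(B)$, so $X$ is simply connected.

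The Thom isomorphism identifies $H_i(X,Y\times B;\Z)$ with $\bigoplus_cH_{i-2}(E_c;\Z)$, compatibly with the submersion $t$. Each $E_c$ is contractible. Hence the map of pairs $t:(X,Y\times B)\to(\C,B)$ induces an isomorphism on relative homology. The map $Y\times B\to B$ is a homotopy equivalence, so $X$ is acyclic by the five lemma. By the theorems of Hurewicz and Whitehead, $X$ is contractible.

(iii) For $j\ge1$ put
$$M_j=H^0\big(\overline Y,\,jk(K_{\overline Y}+D)-jH\big).$$
If $\eta\in M_j$, then both $\eta$ and $x_1^j\eta$ belong to $L_{jk}(Y)$. By \eqref{pole}, the function $x_1$ has a pole of order $k$ along each $E_c$. Lemma \ref{forms}(ii), applied to $Y\times B\subset X$, gives
$$M_j\otimes L_{jk}(B)\subset L_{jk}(X).$$
The curve $B$ is $\PP^1$ with $r+1$ points removed, so $\dim L_{jk}(B)=jk(r-1)+1$. Also $\limsup_j d!\,\dim M_j/(jk)^d=v_k$. Therefore $\vol(X)\ge n(r-1)v_k$, and (iii) follows from \eqref{vk}.
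\end{proof}

\begin{co}\label{all}
For every $n\ge3$, and in particular for $n=3$, there are exotic $\C^n$'s of log general type. Their log canonical volumes are unbounded.
\end{co}

\begin{proof}
Start with a smooth contractible affine surface of log general type, for instance Ramanujam's surface or the surface of Lemma \ref{S} below, and apply Theorem \ref{main} repeatedly. The varieties obtained are diffeomorphic to $\R^{2n}$ by the Ramanujam--Dimca theorem. They are not isomorphic to $\C^n$, because $\vol(\C^n)=0$. Letting $r\to\infty$ in the last step makes the volume arbitrarily large.
\end{proof}

We turn to isomorphisms between the varieties $X(\Sigma,\sigma)$. The data $Y,\pi,k$ stay fixed, and they satisfy \eqref{vk}. As in the cancellation theorem of Iitaka and Fujita \cite{if}, logarithmic forms restrict the position of affine spaces.

\begin{lem}\label{div}
Let $Z\subset X(\Sigma,\sigma)$ be a closed subvariety isomorphic to $\C^d$ and different from all $E_c$. Then $Z\cap(Y\times B)=Y'\times B$ for a prime divisor $Y'\subset Y$.
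\end{lem}

\begin{proof}
The set $V=Z\cap(Y\times B)$ is dense and open in $Z$. Suppose that the projection $V\to Y$ is dominant. Since $v_k>0$, there is a non-zero $\eta\in M_j$ for some $j$. Its pull-back $\omega$ to $V$ is non-zero, and $\omega,\,x_1^j\omega\in L_{jk}(V)$. The function $g(t)$ vanishes on $Z\setminus V$. By \eqref{pole}, $x_1|_Z$ therefore has a pole of order at least $k$ along every prime divisor in $Z\setminus V$. Lemma \ref{forms}(ii) gives $\omega\in L_{jk}(Z)=0$, a contradiction.

So the closure $Y'$ of the image of $V$ has dimension at most $d-1$. Now $V$ is a closed subset of dimension $d$ in the irreducible variety $Y'\times B$, and hence $V=Y'\times B$.
\end{proof}

\begin{lem}\label{iso}
Suppose that $\sigma$ is surjective and that $X=X(\Sigma,\sigma)$ is isomorphic to $X'=X(\Sigma',\sigma')$. Then an affine automorphism of $\C$ maps $\Sigma$ onto $\Sigma'$.
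\end{lem}

\begin{proof}
Let $u\in\C[X]$ be the pull-back of the function $t$ of $X'$. For $c\in\Sigma'$, the divisor $Z_c$ of $u-c$ is prime and isomorphic to $\C^d$. Invertible regular functions on $X$ and on $Y$ are constant, because these varieties are simply connected.

Assume first that $Z_c=E_a$ for some $c\in\Sigma'$ and $a\in\Sigma$. Then $(u-c)/(t-a)$ is invertible on $X$, so $u=\alpha(t)$ for an affine automorphism $\alpha$ of $\C$. The sets $\Sigma$ and $\Sigma'$ consist exactly of the points whose fibres are isomorphic to $\C^d$. Hence $\alpha(\Sigma)=\Sigma'$.

Assume now that no $Z_c$ is among the $E_a$, and take distinct $c_1,c_2\in\Sigma'$. By Lemma \ref{div}, the divisor of $u-c_i$ on $Y\times B$ has the form $Y_i\times B$. Fix $b_0\in B$. The function $f(y)=u(y,b_0)-c_1$ has divisor $Y_1$ on $Y$. Thus $(u-c_1)/f$ is invertible on $Y\times B$, so it is constant on every $Y\times\{b\}$. We can write
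$$u(y,b)-c_1=f(y)\beta(b).$$
For $y\in Y_2$ the left-hand side is the non-zero constant $c_2-c_1$. Hence $\beta$ is constant, and $u\in\C[Y]$.

The roots of $g$ are simple, so the projection $X\to W$ is \'etale along $E_a$, and it maps $E_a$ onto $P_{\sigma(a)}$. Since $u$ is regular on $X$ and $\sigma$ is surjective, $u$ has no pole along any $P_l$. By Lemma \ref{W}(iii) it is constant. This is absurd, so the second case does not occur.
\end{proof}

To pass from isomorphisms to biholomorphisms we use the following consequence of Sakai's extension theorem \cite{sa}. It is also the case $r=m=0$ of the theorem stated in \cite[1.10]{za}.

\begin{theo}\label{sakai}
Every biholomorphism between smooth quasi-projective varieties of log general type is an algebraic isomorphism.
\end{theo}

This leads to the answer to Zaidenberg's question.

\begin{theo}\label{moduli}
For all $n\ge3$ and $m\ge1$ there are a non-empty Zariski open set $T\subset\C^m$ and a smooth affine morphism $\mathcal X\to T$ such that

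(i) every fibre is an exotic $\C^n$ of log general type;

(ii) no two distinct fibres are biholomorphic.
\end{theo}

\begin{proof}
Take a smooth contractible affine variety $Y$ of log general type and of dimension $n-1$ (for $n>3$ use Corollary \ref{all}). Fix $\pi,N,k,W$ as in the proof of Theorem \ref{main}. The set
$$\Sigma_0=\{0,1,\dots,N\}\cup\{N+2\}$$
has at least three points, and the identity is the only affine automorphism of $\C$ which preserves it. Let $\Lambda$ be the finite set of ratios $(z_3-z_1)/(z_2-z_1)$ of ordered triples of distinct points of $\Sigma_0$. Note that $0,1\notin\Lambda$.

Identify $\C^m$ with the space of monic polynomials $h$ of degree $m$, and put $\Sigma_h=\Sigma_0\cup h^{-1}(0)$. Let $T$ consist of those $h$ for which
\begin{itemize}
\item[(a)] the roots of $h$ are simple and lie outside $\Sigma_0$;
\item[(b)] every triple of distinct points of $\Sigma_h$ with ratio in $\Lambda$ lies in $\Sigma_0$.
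\end{itemize}
In the space of ordered roots, these conditions remove a symmetric finite union of affine hyperplanes. So $T$ is non-empty and Zariski open. Define $\sigma_h$ on $\Sigma_h$ by $\sigma_h(l)=l$ for $l=1,\dots,N$, and $\sigma_h=1$ elsewhere. It is surjective.

(i) Put $g_0(t)=\prod_{c\in\Sigma_0}(t-c)$ and
$$\mathcal W=\{(p,t,h)\in W\times\C\times T: s(p)=g_0(t)h(t)\}.$$
This variety is smooth and affine over $\C\times T$, hence over $T$. The zero set of $g_0(t)h(t)$ in $\C\times T$ is the disjoint union of the divisors $\Gamma_c=\{t=c\}$, $c\in\Sigma_0$, and $\Gamma=\{h(t)=0\}$. Let $\mathcal X$ be the complement in $\mathcal W$ of the divisors $P_l\times\Gamma_c$ with $l\ne\sigma_h(c)$ and $P_l\times\Gamma$ with $l\ne1$. Then $\mathcal X\to T$ is smooth and affine, and its fibre over $h$ is $X(\Sigma_h,\sigma_h)$. This is an exotic $\C^n$ of log general type by Theorem \ref{main}.

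(ii) Suppose that the fibres over $h$ and $h'$ are biholomorphic. By Theorem \ref{sakai} and Lemma \ref{iso}, we have $\alpha(\Sigma_h)=\Sigma_{h'}$ for an affine automorphism $\alpha$ of $\C$. Every triple in $\alpha(\Sigma_0)$ has its ratio in $\Lambda$. Condition (b) for $h'$ then gives $\alpha(\Sigma_0)=\Sigma_0$. Hence $\alpha$ is the identity, and $h=h'$.
\end{proof}

For the statement on entire curves we need a particular surface. It comes from the line arrangement construction of tom Dieck and Petrie \cite{dp}. Let $A_i=\{\ell_i=0\}$, $0\le i\le3$, be four lines in general position in $\PP^2$. Put $A=\bigcup A_i$ and $U=\PP^2\setminus A$.

\begin{lem}\label{S}
There are a smooth contractible affine surface $S$ of log general type and a morphism $\psi_0:S\to\PP^2$ which is an isomorphism over $U$, such that every component of every divisor $\psi_0^*A_i$ has multiplicity at least $9$.
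\end{lem}

\begin{proof}
Put $(a_1,b_1)=(9,10)$ and $(a_2,b_2)=(a_3,b_3)=(11,10)$. For $i=1,2,3$, blow up nodes of the total transform of $A$ over the point $A_{i-1}\cap A_i$, until there appears a curve $C_i$ along which $A_{i-1}$ and $A_i$ have multiplicities $a_i$ and $b_i$. Let $\overline S$ be the resulting surface. Let $D$ be the union of all components of the total transform of $A$ except $C_1,C_2,C_3$, and put $S=\overline S\setminus D$. The assertions about $\psi_0$ hold by construction.

The divisor $D$ is a connected tree of smooth rational curves. The surface $S$ is the union of $U$ and three copies of $\C^*$, so $\chi(S)=\chi(U)=1$. By Zariski's theorem $\pi_1(U)$ is abelian. It is generated by the meridians $e_0,\dots,e_3$ of the lines, with the single relation $\sum e_i=0$. A meridian of $C_i$ has class $a_ie_{i-1}+b_ie_i$. Since
$$\det\begin{pmatrix}9&10&0&0\\0&11&10&0\\0&0&11&10\\1&1&1&1\end{pmatrix}=-1,$$
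the surface $S$ is simply connected. By duality, $H_i(S;\Z)=H^{4-i}(\overline S,D;\Z)$. This group vanishes for $i\ge3$, and for $i=2$ it embeds in the torsion-free group $H^2(\overline S;\Z)$. As $\chi(S)=1$, we get $H_2(S;\Z)=0$. Thus $S$ is contractible. It is affine by Fujita's theorem that smooth acyclic surfaces are affine \cite[\S2]{fu}.

Let $\theta$ be the standard generator of $K_{\PP^2}(3)$ and put $\ell=\ell_0\ell_1\ell_2\ell_3$. For every homogeneous polynomial $p$ of degree $5j$, the form $p\,\ell^j(\theta/\ell)^{9j}$ belongs to $L_{9j}(U)$. Its order along $C_i$ is at least $j(a_i+b_i-9)>0$. By Lemma \ref{forms}(i) it belongs to $L_{9j}(S)$. Hence $\vol(S)>0$.
\end{proof}

We also use the ramification theorem of Cartan \cite{ca}, which for $q=1$ is due to Nevanlinna.

\begin{theo}\label{cartan}
Let $\gamma:\C\to\PP^q$ be a holomorphic map whose image lies in no hyperplane. Suppose that there are $p$ hyperplanes in general position which $\gamma$ meets only with multiplicities at least $\mu$. Then $p(1-q/\mu)\le q+1$.
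\end{theo}

We can now prove the last result.

\begin{theo}
For $n=3$ the family in Theorem \ref{moduli} can be chosen so that, in each fibre $X$, the images of all non-constant holomorphic maps $\C\to X$ lie in one (reducible) algebraic surface.
\end{theo}

\begin{proof}
Take $Y=S$ from Lemma \ref{S}, with a Noether normalization $\pi$ of degree $N$. Let $\overline\pi:S^\nu\to\overline{\C^2}$ be the normalization in $\C(S)$ of the projective closure of the $x$-plane. It contains $S$ as the preimage of $\C^2$. Outside finitely many points of $S^\nu\setminus S$, the following hold: the surface $S^\nu$ and its reduced boundary are smooth, the map $\psi_0$ is regular, and the divisors $\psi_0^*A_i$ are locally supported on the boundary. Choose the linear coordinates $x_1,x_2$ so general that none of the exceptional points lies over $[0:1:0]$. Choose $k$ as in the proof of Theorem \ref{main}, with $k\ge9N$.

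By \eqref{subst}, the map
$$[1:x_1:x_2]=[s^k:1+sw_1:sw_2]$$
is a morphism $W\to\overline{\C^2}$, and it sends $s^{-1}(0)$ to $[0:1:0]$. Since $W$ is normal, it lifts to a morphism $W\to S^\nu$ which extends the projection $S\times\C^*\to S$. The lift contracts $P_l$ to a point $q_l$ over $[0:1:0]$. So $\psi_0$ induces a morphism $W\to\PP^2$.

Let $F$ be the boundary curve of $S^\nu$ through $q_l$. Near $q_l$, the line at infinity pulls back to $aF$ with $1\le a\le N$, and $\psi_0^*A_i=bF$ with an integer $b\ge0$. On $W$ the line at infinity pulls back to the divisor of $s^k$. Hence the multiplicity of $P_l$ in the pull-back of $A_i$ is $bk/a$, which is either zero or at least $9$.

Let $X=X(\Sigma,\sigma)$, and let $\psi:X\to W\to\PP^2$ be the composite. On $S\times B$ it is $\psi_0$ composed with the projection, and $X\to W$ is \'etale along each $E_c$. Therefore every component of $\psi^*A_i$ has multiplicity at least $9$. Moreover $\psi_0(q_l)\in A$, because $S\to\PP^2$ is an isomorphism over $U$ and $q_l\notin S$. Thus $\psi^{-1}(U)=U\times B$.

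Let $A'$ be the union of $A$ and the three diagonals, that is, the lines joining opposite double points of $A$. Let $\gamma:\C\to X$ be a holomorphic map whose image is not contained in the surface $\psi^{-1}(A')$. Then $\psi\circ\gamma$ meets each $A_i$ only with multiplicities at least $9$. As $4(1-2/9)>3$, Theorem \ref{cartan} shows that its image lies in a line. This line is not a component of $A'$, so it meets $A$ in at least three points. As $3(1-1/9)>2$, Theorem \ref{cartan} with $q=1$ shows that $\psi\circ\gamma$ is constant. Hence $\gamma$ takes values in $\{z\}\times B$ for some $z\in U$. Since $\Sigma$ has at least two points, $\gamma$ is constant by Picard's theorem.
\end{proof}

\end{document}
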